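\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Exact asymptotics of the threshold radius for propagation in reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the critical radius between extinction and propagation for bistable and ignition equations in $\R^N$, when the initial datum exceeds the threshold $\theta$ by $\ep$ on a ball. Alfaro, Ducrot and Faye showed that this radius is of order $\ln\frac1\ep$, with constants that differ by a factor of at least two. We find the exact constant for every nonlinearity with one-sided derivatives at $\theta$, the right one being positive. Under mild smoothness conditions we then expand the radius up to an error that tends to zero. The second term is of order at most $\ln\ln\frac1\ep$ in the bistable case, and of order $(\ln\frac1\ep)^{1/5}$ in the ignition case.
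\end{abstract}

\section{Introduction}

This paper deals with the solution $u=u^\ep_L(t,x)$ of
\begin{equation}\label{eq}
u_t=\Delta u+f(u),\quad t>0,\ x\in\R^N,\qquad u(0,x)=(\theta+\ep)\mathbf 1_{B_L}(x),
\end{equation}
where $f$ is a bistable or ignition nonlinearity with threshold $\theta$, and $B_L$ is the ball of radius $L$ centered at the origin. Small balls lead to \emph{extinction} ($u\to0$ uniformly) and large ones to \emph{propagation} ($u\to1$ locally uniformly) \cite{Kan,AW,FM}. Zlato\v s \cite{Zla} proved that a single radius separates the two behaviors when $N=1$; see \cite{DM,Pol,MZ} for other data and higher dimensions. Our subject is the size of this radius as $\ep\to0$. We write
\[
\Lambda:=\ln\frac1\ep,
\]
and we let $L_\ep^{ext}\le L_\ep^{prop}$ be the supremum of the radii leading to extinction and the infimum of those leading to propagation. Both are positive and finite \cite[Section 1]{ADF}. When they agree, the threshold is called sharp and is denoted by $L_\ep^\star$.

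The closest earlier work is that of Alfaro, Ducrot and Faye \cite{ADF,ADFerr}. They assume $f(u)\le r^+(u-\theta)$ in a right neighborhood of $\theta$, and $f(u)\ge r^-(u-\theta)$ on $[0,\delta^-]$ for some $\delta^->\theta$, with $r^\pm>0$. They prove
\begin{equation}\label{adf}
\frac1{\sqrt{r^+}}\le\liminf_{\ep\to0}\frac{L_\ep^{ext}}\Lambda\le\limsup_{\ep\to0}\frac{L_\ep^{prop}}\Lambda\le\frac2{\sqrt{r^-}}.
\end{equation}
On numerical grounds they conjecture that the ratio converges. They predict its limit for the prototype ignition nonlinearity, and leave it open for the cubic. Later work treats nonlocal and fractional diffusion \cite{ADK,FZ} and large amplitudes \cite{ADHR}. To our knowledge, \eqref{adf} has not been improved for \eqref{eq}.

As in \cite{Zla,ADF}, we rely on sub- and supersolutions. They describe a competition between the growth of the excess $\ep$ and the invasion of the ball by the state $0$. In the bistable case the invasion is carried by a monostable front. In the ignition case it is carried by a Gaussian tail, and the outcome is decided by an ordinary differential equation for the radius of the set $\{u>\theta\}$.

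\begin{assumption}[Nonlinearity $f$]\label{hyp}
The function $f$ is Lipschitz continuous, vanishes at $\theta\in(0,1)$ and outside $(0,1)$, and is positive on $(\theta,1)$. Either $f<0$ on $(0,\theta)$ and $\int_0^1f>0$ (bistable case), or $f=0$ on $(0,\theta)$ (ignition case). The one-sided derivatives
\[
r:=f'(\theta^+)>0,\qquad r_0:=f'(\theta^-)\ge0
\]
exist.
\end{assumption}

In the bistable case, $g(v):=-f(\theta-v)$ is monostable on $[0,\theta]$. Let $c^*>0$ be the least $c$ for which $\psi''+c\psi'+g(\psi)=0$ has a decreasing solution connecting $\theta$ to $0$. Recall that $c^*\ge2\sqrt{r_0}$ \cite{AW}. In the ignition case we put $c^*=0$. In both cases $\lambda^*$ is the larger root of $\lambda^2-c^*\lambda+r_0=0$.

\begin{theo}[The exact constant]\label{th:main}
Let Assumption \ref{hyp} hold. Then, in every dimension,
\[
\lim_{\ep\to0}\frac{L_\ep^{ext}}\Lambda=\lim_{\ep\to0}\frac{L_\ep^{prop}}\Lambda=
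\begin{cases}c^*/r&\text{if }c^*\lambda^*\ge r,\\[2pt] 1/\sqrt{r-r_0}&\text{if }c^*\lambda^*<r.\end{cases}
\]
\end{theo}

The limit is thus $1/\sqrt r$ in the ignition case, and $c^*/r$ if $f$ is differentiable at $\theta$. The latter exceeds $2/\sqrt r$ when $c^*>2\sqrt r$, a situation excluded by the hypotheses of \eqref{adf}. If the one-sided derivatives do not exist, the limit may not exist either (Remark \ref{rem}).

To go further in the bistable case, let $U$ solve
\begin{equation}\label{planar}
U_t=U_{yy}+G_0(U),\quad y\in\R,\qquad U(0,y)=\mathbf 1_{y<0},\qquad G_0(q):=g(\theta q)/\theta,
\end{equation}
and define $m(t)$ by $U(t,m(t))=\frac12$ and $m(0)=0$.

\begin{theo}[Expansion in the bistable case]\label{th:bis}
Let Assumption \ref{hyp} hold with $f\in C^2([0,1])$ and $f'(0)<0$, so that the threshold is sharp by \cite{Pol}. There is a constant $C=C(f,N)$ such that, as $\ep\to0$,
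\[
L_\ep^\star=m\Big(\frac\Lambda r\Big)+\frac{N-1}{c^*}\ln\Lambda+C+o(1).
\]
\end{theo}

The function $m$ is well understood. For some constant $x_0$, as $t\to\infty$,
\begin{equation}\label{m}
m(t)=\begin{cases}c^*t+x_0+o(1)&\text{if }c^*>2\sqrt r\quad\text{\cite{Rot,Uch}},\\[2pt]
2\sqrt r\,t-\frac3{2\sqrt r}\ln t+x_0+o(1)&\text{if }f'\le r\text{ on }[0,\theta]\quad\text{\cite{Bra}}.\end{cases}
\end{equation}
The logarithmic term in the remaining cases is found in \cite{Gil}.

For the ignition case, let $j^2$ be the principal Dirichlet eigenvalue of $-\Delta$ in $B_1$. We show in Lemma \ref{lem:ode} that $R'(s)=s-R(s)^{-2}$ has exactly one positive decreasing solution $R_*$ on $\R$, and that
\[
\kappa:=\lim_{s\to-\infty}\big(R_*(s)-\tfrac12s^2\big)\in(0,\infty).
\]

\begin{theo}[Expansion in the ignition case]\label{th:ign}
Let Assumption \ref{hyp} hold in the ignition case, with $f(\theta+w)=rw\,(1+o(1/|\ln w|))$ as $w\to0^+$. Put $\ell:=\ln(\theta/\ep)$. There is a constant $C_N$, depending only on $N$, such that both $L_\ep^{ext}$ and $L_\ep^{prop}$ are equal to
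\begin{equation}\label{ign}
\frac1{\sqrt r}\left[\ell+\kappa\Big(\frac{j^4}4\Big)^{1/5}\ell^{1/5}+\Big(\frac N3-\frac7{10}\Big)\ln\ell+C_N\right]+o(1).
\end{equation}
\end{theo}

The two prototypes of \cite{ADF} have a sharp threshold, as shown there. Since $f'$ increases on $[0,\theta]$ for the cubic, our theorems and \eqref{m} give the following.

\begin{cor}[Prototype nonlinearities]
Let $k>0$. If $f(u)=k(u-\theta)(1-u)\mathbf 1_{(\theta,1)}(u)$, then $L^\star_\ep$ is given by \eqref{ign} with $r=k(1-\theta)$. If $f(u)=ku(u-\theta)(1-u)\mathbf 1_{(0,1)}(u)$ with $\theta<\frac12$, then for some constant $C$
\[
L_\ep^\star=\frac1{\sqrt{k\theta(1-\theta)}}\Big(2\Lambda+\frac{N-4}2\ln\Lambda\Big)+C+o(1).
\]
\end{cor}

The first formula confirms the ignition conjecture of \cite{ADF}. The second shows that the normalized limit for the cubic is $2$ for every $\theta$. For $N=1$ the explicit terms have normalized slope $2-\frac3{2\Lambda}$, which runs from $1.35$ to $1.78$ on the range $10^{-3}\le\ep\le10^{-1}$ explored in \cite{ADF}. This is consistent with the slopes, between $1.53$ and $1.69$, measured there. The coefficient $N-4$ is known from the maximal displacement of branching Brownian motion in $\R^N$ \cite{Mal,KLZ}, which concerns the inward invasion for the logistic nonlinearity. We do not use these results. We also do not compute the constants $C$ and $C_N$.

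Sections \ref{s:ext} and \ref{s:prop} establish the lower and upper bounds of Theorem \ref{th:main}. Theorem \ref{th:bis} is proved in Section \ref{s:bis} and Theorem \ref{th:ign} in Section \ref{s:ign}.

\section{Extinction at leading order}\label{s:ext}

Throughout, $w:=u-\theta$ and $F(w):=f(\theta+w)$, so that $g(v)=-F(-v)$. We let $\varphi$ be the radial solution of $\Delta\varphi+j^2\varphi=0$ in $\R^N$ with $\varphi(0)=1$; its first zero is at $|x|=1$. Other auxiliary notation is local to each section. Since $u(t,\cdot)$ is integrable and radially nonincreasing, and $f\le0$ on $[0,\theta]$, comparison gives two criteria.
\begin{itemize}
\item[(E)] If $u(t,0)\le\theta$ for some $t>0$, extinction occurs.
\item[(P)] If $u(t,\cdot)\ge\theta+\delta$ on a ball of radius larger than $L_\delta^{prop}$, propagation occurs.
\end{itemize}

\begin{prop}[Extinction]\label{prop:ext}
Let Assumption \ref{hyp} hold. Then $\liminf L_\ep^{ext}/\Lambda\ge c^*/r$. If $r>2r_0$, then also $\liminf L_\ep^{ext}/\Lambda\ge1/\sqrt{r-r_0}$.
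\end{prop}

\begin{proof}
Fix $a>r$. If $\delta$ is small, then $w\le\ep e^{at}\le\delta$ for $t\le T:=a^{-1}\ln(\delta/\ep)$.

\emph{First bound.} We may assume $c^*>0$. Let $0<c<c^*$. Following \cite{AW}, consider
\[
\psi''+c\psi'+g(\psi)=0,\qquad\psi(0)=\beta\in(0,\theta),\quad\psi'(0)=0.
\]
For $z>0$ we have $\psi'(z)<0$ up to and including the first zero of $\psi$. If no such zero existed for any $\beta$, each $\psi$ would decrease to $0$. Translating so that $\psi(0)=\theta/2$ and letting $\beta\to\theta$ would then produce a front of speed $c<c^*$. Hence, for some $\beta$ and every small $\delta$, $\psi$ reaches $-\delta$ at some point $z_1>0$. Extend $\psi$ by $\beta$ to $z<0$.

With $z=L+z_1-x_1-ct$, the function $-\psi(z)$ is a supersolution of the equation for $w$ in $\{z<z_1\}$. It lies above $w$ at $t=0$, where this set is $\{x_1>L\}$. It equals $\delta\ge w$ on $\{z=z_1\}$ for $t\le T$. Thus $w(T,0)\le-\beta$ if $L+z_1\le cT$. Apply (E), then let $c\to c^*$ and $a\to r$.

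\emph{Second bound.} Take $b<r_0$ with $a>2b$, and $\delta$ so small that $F(w)\le\max(aw,bw)$ for $|w|\le\delta$. Put $\mu=\sqrt{a-b}$, fix $k>0$, and set $\zeta=L+\pi/k-x_1-2\mu t$. The function
\[
\underline v=\delta e^{(b-\mu^2-k^2)t}e^{-\mu\zeta}\sin(k\zeta)\,\mathbf 1_{0<\zeta<\pi/k}
\]
satisfies $\underline v_t\le\Delta\underline v+b\underline v$ and $0\le\underline v\le\delta$, and it vanishes in $B_L$ at $t=0$. So $\overline w=\ep e^{at}-\underline v$ satisfies, for $t\le T$,
\[
\overline w_t-\Delta\overline w\ge a\ep e^{at}-b\underline v\ge\max(a\overline w,b\overline w)\ge F(\overline w),
\]
and $w\le\overline w$. Let $L=\gamma\Lambda$ with $\gamma<2\mu/(2\mu^2+k^2)$, and let $t_1=(L+\frac\pi{2k})/(2\mu)$. For small $\ep$ we have $t_1\le T$, because $a<2\mu^2$. Moreover
\[
\frac{\underline v(t_1,0)}{\ep e^{at_1}}=\delta e^{-\mu\pi/(2k)}e^{\Lambda-(2\mu^2+k^2)t_1}>1.
\]
Apply (E), then let $k\to0$, $a\to r$ and $b\to r_0$.
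\end{proof}

\section{Propagation at leading order}\label{s:prop}

Let $v$ solve $v_t=\Delta v+g(v)$ with $v(0,\cdot)=\theta\mathbf 1_{|x|\ge L}$. This corresponds to $\ep=0$, so $w\ge-v$.

\begin{lem}[Propagation criterion]\label{lem:crit}
Let $0<a<r$. There are $R>0$, $k>0$ and $\delta\in(0,1)$ with the following property. Suppose that $w(t_0,\cdot)\ge b$ in $B_R$, with $0<b\le\delta$, and that
\[
v(t,x)\le kbe^{a(t-t_0)}\quad\text{for }|x|=R,\ 0\le t-t_0\le a^{-1}\ln(\delta/b).
\]
Then propagation occurs.
\end{lem}

\begin{proof}
Choose $\eta,\delta>0$ with $F(w)\ge(a+\eta)w$ on $[0,\delta]$. Choose $R_0\ge1$ so that $j^2/R_0^2\le\eta$ and $\varphi(\cdot/R_0)\ge\frac12$ on a ball of radius larger than $L^{prop}_{\delta/2}$. Put $\psi=\varphi(x/R_0)$ in $B_{R_0}$, and $\psi=-p(\zeta-N\zeta^2)$ for $\zeta=|x|-R_0\ge0$, where $p>0$ makes $\psi$ of class $C^1$. On a thin annulus $R_0<|x|\le R$ we have $\psi<0$ and $\Delta\psi\ge Np\ge\mathrm{Lip}(f)|\psi|$. Let $-k$ be the value of $\psi$ on $\partial B_R$.

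Then $be^{a(t-t_0)}\psi$ is a subsolution in $B_R$ on the stated time interval. On $\partial B_R$ it is at most $-v\le w$. Hence $w\ge\delta\psi$ at the final time, and (P) applies.
\end{proof}

\begin{lem}[Tail of the invasion]\label{lem:tail}
Let $\lambda>\lambda^*$, $c>\lambda+r_0/\lambda$ and $R>0$. There is $C$, independent of $L$, such that $v(t,x)\le Ce^{-\lambda(L-ct)}$ for $t\ge0$ and $|x|\le R$.
\end{lem}

\begin{proof}
Fix $c'\in(\lambda+r_0/\lambda,c)$, and note that $c'>c^*$. We first find a continuous, piecewise $C^1$ function $P>0$ on $(0,\theta]$ such that
\[
P'+g/P\le c',\qquad P(v)=\lambda v\ \text{ on some }(0,\delta].
\]
In the ignition case $P(v)=\lambda v$ will do. In the bistable case, write the minimal front as $\psi'=-P_*(\psi)$, so that $P_*'+g/P_*=c^*$ and $P_*(0^+)=0$. Then $l:=\limsup_{v\to0}P_*(v)/v\le c^*$. If $l>0$, integrating the equation gives $l\le c^*-r_0/l$. In any case $l\le\lambda^*$. Choose $\delta$ with $P_*(\delta)<\lambda\delta$ and $g(v)\le\lambda(c'-\lambda)v$ on $[0,\delta]$. It suffices to put $P=P_*+\lambda\delta-P_*(\delta)$ on $[\delta,\theta]$.

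Now let $\psi'=-P(\psi)$ for $z>0$, and $\psi=\theta$ for $z\le0$. Then $\psi(z)\le Ce^{-\lambda z}$. Take $R_1\ge R$ with $N/R_1\le c-c'$. Put $d(x)=|x|$ outside $B_{R_1}$ and $d(x)=(R_1^2+|x|^2)/(2R_1)$ inside, and set $\overline v=\psi(L-d(x)-ct)$. As long as $\psi(L-R_1-ct)\le\delta$, we have $P'(\overline v)=\lambda>0$ wherever $|\nabla d|<1$. Therefore, where $\overline v<\theta$,
\[
\overline v_t-\Delta\overline v=P(\overline v)\big(c-P'(\overline v)|\nabla d|^2-\Delta d\big)\ge g(\overline v),
\]
and $v\le\overline v$ during this time. At later times $L-ct$ is bounded above, and the claim follows from $v\le\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply the two lemmas with $t_0=0$ and $b=\ep$. Propagation occurs if $Ce^{-\lambda(L-ct)}\le k\ep e^{at}$ on $[0,\Lambda/a]$. It is enough to check the two endpoints, so this holds for $L\ge\max(1/\lambda,c/a)\Lambda+C'$. Consequently
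\[
\limsup_{\ep\to0}\frac{L_\ep^{prop}}\Lambda\le\max\Big(\frac1\lambda,\frac{\lambda^2+r_0}{\lambda r}\Big)\quad\text{for all }\lambda>\lambda^*.
\]
Recall that $c^*\lambda^*=(\lambda^*)^2+r_0$ and $\lambda^*\ge\sqrt{r_0}$. If $c^*\lambda^*\ge r$, let $\lambda\to\lambda^*$ to obtain $c^*/r$. Otherwise $r>2r_0$, and the admissible choice $\lambda=\sqrt{r-r_0}$ gives $1/\sqrt{r-r_0}$. Proposition \ref{prop:ext} provides the matching lower bounds.
\end{proof}

\begin{rem}\label{rem}
Some differentiability at $\theta$ is needed for the limit to exist. Let $r_n$ alternate between $1$ and $4$, and let $f_n$ be an ignition nonlinearity that is linear with slope $r_n$ just above $\theta$. For some $\ep_n<1/n$, the radius $0.9\,r_n^{-1/2}\ln\frac1{\ep_n}$ satisfies (E) and the radius $1.1\,r_n^{-1/2}\ln\frac1{\ep_n}$ satisfies (P), with strict inequalities at finite times. These properties survive if we obtain $f_{n+1}$ by changing the slope to $r_{n+1}$ on a short enough interval. This can be done with uniformly bounded Lipschitz constants, and with $f_n(u)/(u-\theta)\in[1,4]$ on a fixed right neighborhood of $\theta$. For $f=\lim f_n$, neither ratio in Theorem \ref{th:main} converges.
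\end{rem}

\section{The smooth bistable case}\label{s:bis}

In this section $f$ is as in Theorem \ref{th:bis}, and $c:=c^*\ge2\sqrt r$.

\subsection{The planar solution}

Let $\phi$ be the minimal front of \eqref{planar}, with $\phi(0)=\frac12$. Write $-\phi'=P_*(\phi)$ and $-U_y=P(t,U)$. We use the classical steepness theorem \cite{KPP,Uch} (see also \cite{AHR}): \emph{$P(t,\cdot)$ is nonincreasing in $t$, $P\ge P_*$, and $U(t,m(t)+\cdot)\to\phi$ uniformly as $t\to\infty$.}

By phase plane analysis, $P_*(q)\ge c_0q(1-q)$, $\phi(z)\le C(1+z)e^{-cz/2}$ for $z\ge0$, and $1-\phi(z)\le Ce^{c_0z}$ for $z\le0$, with some $c_0>0$. Hence
\begin{equation}\label{steep}
|U_y|\ge c_0U(1-U),\qquad z\,\big(U(t,m(t)+z)-\phi(z)\big)\le0.
\end{equation}
By continuous dependence on the data, we also have
\begin{equation}\label{incr}
m(t+s)-m(t)\to cs\quad\text{as }t\to\infty,\text{ locally uniformly in }s.
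\end{equation}

\begin{lem}\label{lem:m}
For all $t,s\ge0$, $|m(t+s)-m(t)-cs|\le C\ln(2+s)$.
\end{lem}

\begin{proof}
Let $X(t)=\int(U-\mathbf 1_{y<0})\,dy$. By \eqref{steep}, $X-m$ is bounded. The derivative $X'=\int_0^1G_0(q)/P(t,q)\,dq$ is nondecreasing, and is at most $\int_0^1G_0/P_*=c$. Thus $X(s)\le X(t+s)-X(t)\le cs$.

It remains to see that $m(s)\ge cs-C\ln(2+s)$. If $c>2\sqrt r$, this is part of \eqref{m}. If $c=2\sqrt r$, note that $G_0(q)\ge rq(1-q/\beta)$ on $[0,\beta]$ for small $\beta$. Apply Bramson's formula to this logistic nonlinearity, and conclude by comparison and \eqref{steep}.
\end{proof}

Interior parabolic estimates now show that there is $z_0$ such that, for all $t>0$ and at $y=m(t)+z$,
\begin{equation}\label{tails}
U+|U_y|+|U_{yy}|\le Cze^{-cz/2}\ \ (z\ge z_0),\qquad|U_y|\le Ce^{c_0z}\ \ (z\le-z_0).
\end{equation}
For $t\le1$ these estimates hold up to the initial time, because the datum is constant near such points.

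\subsection{The converging front}

Let $a'=f(a)$ with $a(0)=\theta+\ep$, and put $\xi=a-\theta$. For a small $\delta$ to be fixed below, define $T=T_\ep$ by $\xi(T)=\delta$. Then $T-\Lambda/r$ has a finite limit as $\ep\to0$. Also $\xi(t)\le\delta e^{-r(T-t)/2}$ and $\int_0^t\xi\le C\xi(t)$ for $t\le T$.

Write $u=a(t)(1-q)$. Then $0\le q\le1$, $q(0,\cdot)=\mathbf 1_{|x|\ge L}$ and
\[
\mathcal Nq:=q_t-\Delta q-G(a,q)=0,\qquad G(a,q):=\frac{(1-q)f(a)-f(a(1-q))}a.
\]
We have $G(\theta,\cdot)=G_0$. The function $\partial_aG$ is Lipschitz in $q$ and vanishes at $q=0$ and $q=1$. So there are $c_1,\delta_0>0$ such that, for $t\le T$ and small $\delta$,
\begin{equation}\label{G}
\begin{gathered}
|G-G_0|\le C\xi q(1-q),\qquad G\ge0,\qquad\partial_qG\le r+C(\xi+q),\\
\partial_qG\le-c_1\quad\text{for }q\ge1-\delta_0.
\end{gathered}
\end{equation}

For large $S$ we consider the radius $L=\mathcal L(S):=m(S)+\frac{N-1}c\ln S$, and we put
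\[
s=S-t,\qquad\varrho(t)=m(S)-m(t)+\frac{N-1}c\ln s.
\]
By Lemma \ref{lem:m}, $|\varrho(t)-cs|\le C_0\ln s$ for $s\ge2$.

\begin{prop}[Location of the front]\label{prop:bar}
There are $\delta,s_0,A>0$, independent of $\ep$ and $S$, such that for $0<t\le\min(T,S-s_0)$
\[
U\big(t,m(t)+\varrho(t)+E(t)-|x|\big)-s^{-2}\le q(t,x)\le U\big(t,m(t)+\varrho(t)-E(t)-\max(|x|,1)\big)+s^{-2},
\]
where
\[
E(t):=A\int_0^t\big((S-t')^{-5/4}+\xi(t')\big)dt'\le\min\big(1,\,CA(s^{-1/4}+\xi(t))\big).
\]
\end{prop}

\begin{proof}
The barriers are in the spirit of Fife and McLeod \cite{FM}. We choose $A$ large first. We then take $\delta$ small and $s_0$ large, so that in particular $E\le1$ and $e^{A\int_0^t\xi}\le2$. Note that $(m+\varrho)'=-\frac{N-1}{cs}$ and $(m+\varrho)(0)=L$.

\emph{Upper bound.} Let $d(x)=|x|$ outside $B_1$ and $d(x)=(1+|x|^2)/2$ inside. We evaluate $U$ at $y=m+\zeta$, where $\zeta=\varrho-E-d(x)$, and we set $\overline q=\min(1,U+Z)$ with
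\[
Z=\min(s^{-2},Y),\qquad Y=s^{-M}\exp\Big(A\int_0^t\xi-\frac{c^2s}4+\frac{|x|^2}{4s}\Big).
\]
We have
\[
Y_t-\Delta Y=\Big(\frac{c^2}4+A\xi+\frac{M-N/2}s\Big)Y,\qquad-\frac{c^2s}4+\frac{|x|^2}{4s}=\frac c2(|x|-cs)+\frac{(|x|-cs)^2}{4s}.
\]
With $M=c(C_0+1)/2+N+3$, it follows that $Z=Y$ for $|x|\le cs+(C_0+1)\ln s$. Elsewhere $\zeta\le-\ln s$, so $U>1-\delta_0$. On the set $\{U+Z<1\}$,
\[
\mathcal N\overline q=\Big(\frac{N-1}{cs}+E'-\Delta d\Big)|U_y|+(1-|\nabla d|^2)U_{yy}+Q,\qquad Q:=Z_t-\Delta Z-G(a,U+Z)+G_0(U).
\]
If $U>1-\delta_0$, then $Z_t-\Delta Z\ge0$ in the weak sense and $G(a,U+Z)\le G(a,U)$. By \eqref{steep} and \eqref{G}, $Q\ge-C\xi|U_y|$. If $U\le1-\delta_0$, then $Z=Y\le s^{-2}$, $U\le C|U_y|$ and
\[
G(a,U+Y)-G(a,U)\le(r+C\xi+Cs^{-2})Y+Cs^{-2}U.
\]
Since $c^2/4\ge r$, this gives $Q\ge Y/s-C(\xi+s^{-2})|U_y|$.

For $|x|\ge cs-s^{3/4}$ we have $|\nabla d|=1$ and $\Delta d\le\frac{N-1}{cs}+Cs^{-5/4}$. There the term $E'|U_y|$ absorbs all negative terms. For $|x|\le cs-s^{3/4}$, \eqref{tails} gives
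\[
U+|U_y|+|U_{yy}|\le Cs^{1+cC_0/2}e^{c(|x|-cs)/2}\le Cs^{1+cC_0/2+M}e^{-\sqrt s/4}\,Y,
\]
and the term $Y/s$ absorbs them. Thus $\overline q$ is a supersolution, and $\overline q\ge q$ at $t=0$.

\emph{Lower bound.} Now let $\zeta=\varrho+E-|x|$, $k=s^{-2}$ and $\underline q=(1-k)U$. The corner at $x=0$ is convex, as a subsolution requires. Since $k'>0$, \eqref{steep} and \eqref{G} give
\[
\mathcal N\underline q\le(1-k)\Big(\frac{N-1}{cs}-\frac{N-1}{|x|}-E'+C\xi\Big)|U_y|+G(a,U)-G(a,(1-k)U).
\]
The last difference is at most $Ck|U_y|$ if $U\le1-\delta_0/2$, and at most $-c_1k/2$ otherwise. For $|x|\le cs+s^{3/4}$, the term $-E'|U_y|$ therefore makes $\mathcal N\underline q\le0$. For larger $|x|$ we have $\zeta\le-s^{3/4}/2$. Then $U>1-\delta_0/2$ and $|U_y|=o(k)$ by \eqref{tails}, so again $\mathcal N\underline q\le0$. Finally, $\underline q\le q$ at $t=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:bis}}

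\emph{Step 1: the threshold up to a bounded error.} Let $K$ be large and independent of $\ep$. If $S=T+K$, Proposition \ref{prop:bar} and \eqref{steep} show that $q(T,\cdot)$ is as small as we wish on $B_{cK/2}$. There $u(T,\cdot)\ge\theta+\delta/2$, and (P) applies.

If $S=T-K$, then at time $t_1=S-s_0$ we have $q\ge\frac14$ outside a ball whose radius does not depend on $K$ or $\ep$. Since $G\ge0$, we get $q(t_1+1,0)\ge c_2>0$, with $c_2$ independent of $K$ and $\ep$. Thus $u(t_1+1,0)\le(\theta+\delta e^{-rK/2})(1-c_2)<\theta$, and (E) applies. By continuity of $\mathcal L$,
\[
L_\ep^\star=\mathcal L(S_\ep)\quad\text{for some $S_\ep$ with }|S_\ep-T_\ep|\le K.
\]

\emph{Step 2: a monotonicity property.} Let $\ep'<\ep<\delta$, and consider
\[
D(t,x)=u_L^\ep(T_\ep+t,x)-u_{L'}^{\ep'}(T_{\ep'}+t,x),\qquad t\ge-T_\ep.
\]
At $t=-T_\ep$, the second term lies strictly between $0$ and $\theta+\ep$. So $D$ is initially positive in $B_L$ and negative outside. It is a radial solution of a linear parabolic equation with bounded coefficients, and it decays at infinity. By Sturm's principle for radial solutions \cite{Ang,CP}, sign changes are neither created nor reordered. That is,
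\begin{equation}\label{sturm}
\text{there are no $t$ and $|x_1|<|x_2|$ with }D(t,x_1)<0<D(t,x_2).
\end{equation}
Take $L>L_\ep^\star$ and $L'<L_{\ep'}^\star$. If $D(t,0)<0$, then $D(t,\cdot)\le0$. This would place a propagating solution below one that goes extinct. Hence $D(t,0)\ge0$.

Let $L\to L_\ep^\star$ and $L'\to L_{\ep'}^\star$, and put $W_\ep(t,x):=u^\ep_{L^\star_\ep}(T_\ep+t,x)$. We find that $W_\ep(t,0)$ is monotone in $\ep$, and that $W_\ep-W_{\ep'}$ satisfies \eqref{sturm}.

\emph{Step 3: convergence.} Let $W^1,W^2$ be locally uniform limits of $W_\ep$ along two sequences $\ep\to0$. By Step 2, $W^1(t,0)=W^2(t,0)$ for all $t\in\R$. The two sequences can be interlaced in either order, so both $W^1-W^2$ and $W^2-W^1$ satisfy \eqref{sturm}. Thus $W^1-W^2$ does not change sign at any given time. The strong maximum principle then forces $W^1\equiv W^2$. By parabolic compactness, $W_\ep$ converges to a limit $W$.

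Suppose that $S_\ep-T_\ep\to\sigma$ along a sequence. Apply Proposition \ref{prop:bar} at $t=T_\ep-\tau$, and use \eqref{incr} and the convergence of $U$ to $\phi$. As $\tau\to+\infty$, uniformly in $|x|\ge1$,
\[
W(-\tau,x)=\theta-\theta\phi\Big(c(\tau+\sigma)+\frac{N-1}c\ln\tau-|x|\Big)+o(1).
\]
Hence $W$ determines $\sigma$, and $S_\ep-T_\ep$ converges. So does $S_\ep-\Lambda/r$, and the theorem follows from $L_\ep^\star=\mathcal L(S_\ep)$ and \eqref{incr}.\qed

\section{The ignition case}\label{s:ign}

In this section $f$ is as in Theorem \ref{th:ign}. By scaling we take $r=1$. We only consider radii with $0\le L-\ell=O(\ell^{1/5})$, and $o(1)$ refers to $\ell\to\infty$ unless stated otherwise. Put
\[
\tau=t-\frac\ell2,\qquad y=\frac\tau{\ell^{2/3}},\qquad X=\frac x{\ell^{1/3}},\qquad z=\frac w{\ep e^t},\qquad V=\frac v{\ep e^t}.
\]
Here $v$ solves the heat equation, so $V_t=\Delta V-V$, and $V$ is radially increasing.

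For $t\le3\ell/4$ we have $w\le\ep e^{1.01t}\le e^{-\ell/5}$. Hence there is $\omega=o(1/\ell)$ such that, on this time interval,
\begin{equation}\label{z}
|z_t-\Delta z-z_-|\le\omega z_+,\qquad-V\le z\le e^{\omega t}-V,
\end{equation}
where $z_\pm=\max(\pm z,0)$. The upper bound holds because $e^{\omega t}-V$ is a supersolution of $z_t=\Delta z+z_-+\omega z_+$. Note also that $z_t\ge\Delta z-\omega z$.

The following heuristic guides the proof. If $\{z>0\}$ is a ball of radius $\rho(t)$, then $z$ decays inside it at rate $j^2/\rho^2$. On its boundary, $z$ must be matched with $V\approx e^{\rho-2\tau^2/\ell-(L-\ell)}$. This gives $\dot\rho=4\tau/\ell-j^2/\rho^2$, which becomes $R'=s-R^{-2}$ in the variables
\begin{equation}\label{scales}
\rho=\alpha R,\qquad\tau=\beta s,\qquad\alpha:=(j^4\ell/4)^{1/5},\qquad\beta:=\alpha^3/j^2.
\end{equation}

\subsection{The equation for the radius}

\begin{lem}\label{lem:ode}
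The equation $R'=s-R^{-2}$ has a unique positive decreasing solution $R_*$ on $\R$, and $\kappa=R_*(0)+\int_{-\infty}^0R_*^{-2}$. For $b\in\R$ and small $h>0$, let $R$ solve
\[
\big(R+\tfrac32h\ln R\big)'=s-R^{-2},\qquad R(0)=R_*(0)+hb.
\]
There are $b_*\in\R$ and a continuous function $\kappa_1$ such that the following holds as $h\to0$, for fixed $b$.
\begin{itemize}
\item[(i)] The quantity $R+\frac32h\ln R-\frac12s^2+\int_{-\infty}^sR^{-2}$, which is constant in $s$, equals $\kappa+h\kappa_1(b)+o(h)$.
\item[(ii)] If $b>b_*$, then $R$ decreases until a time $s_1=O(\ln\frac1h)$ at which $R'(s_1)=0$.
\item[(iii)] If $b<b_*$ and $\rho_1\ge1$ is fixed, then $R$ decreases until a time $s_1=O(\ln\frac1h)$ at which $R(s_1)=h\rho_1$.
\end{itemize}
\end{lem}

\begin{proof}
Consider $R'=s-R^{-2}$ with $R(0)>0$. The solution exists and decreases on $(-\infty,0]$, where it is comparable to $1+s^2$. Since $R''=1+2R'/R^3$, once $R'$ vanishes it stays positive. The initial values for which $R$ reaches $0$, and those for which $R'$ becomes positive, thus form disjoint open sets. The first contains the small values and the second the large ones. Any remaining value gives a solution $R_*$.

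The difference of two such solutions would grow exponentially while staying bounded, which proves uniqueness. The formula for $\kappa$ follows by integration. Moreover $R_*'\ge-R_*^3/2$: otherwise $R_*'$ would decrease from then on, and $R_*$ would vanish. Hence $R_*'/R_*$ is bounded on $[0,\infty)$.

Let $D=h^{-1}(R-R_*)+\frac32\ln(R/R_*)$. By Cauchy's mean value theorem,
\[
D'=\vartheta D-\frac32\frac{R_*'}{R_*},\qquad\vartheta=\frac2{\bar R^3+\frac32h\bar R^2},
\]
with $\bar R$ between $R$ and $R_*$. So $D$ and $(R-R_*)/h$ converge locally uniformly to the solution $D_b$ of
\[
D_b'=2R_*^{-3}D_b-\tfrac32R_*'/R_*,\qquad D_b(0)=b.
\]
For $s\le0$, the positivity of $\vartheta$ gives $|R-R_*|/h\le|D|\le C\ln(2+|s|)$. Evaluating at $s=0$ and using dominated convergence, we obtain (i) with
\[
\kappa_1(b)=b+\tfrac32\ln R_*(0)-2\int_{-\infty}^0D_bR_*^{-3}.
\]

Exactly one solution $D_{b_*}$ is bounded on $[0,\infty)$, and $D_b\to\pm\infty$ if $\pm(b-b_*)>0$. For such $b$, we can fix $S$ so that $\pm D(S)$ is as large as we wish for all small $h$, while $R'<0$ on $[0,S]$. As long as $R$ decreases we have $\vartheta\ge2c_3>0$, and so $\pm D\ge e^{c_3(s-S)}$ for $s\ge S$.

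If $b>b_*$, then $R>R_*$ and $hD\le C(1+s)$ during this time, which gives (ii). If $b<b_*$, then $R<R_*$ for $s\ge S$, so $R$ keeps decreasing. Since $-hD\le C$ while $R\ge h$, we get (iii).
\end{proof}

\subsection{The solution before the critical time}

Let $\Phi(|x|)$ be the average of $e^{x\cdot e}$ over the unit vectors $e$. Then $\Delta\Phi=\Phi$ and $\Phi(\rho)\le e^\rho$. As $\rho\to\infty$,
\[
|\mathbb S^{N-1}|\,\Phi(\rho)=(2\pi/\rho)^{(N-1)/2}e^\rho(1+O(1/\rho)),\qquad\Phi'/\Phi=1+O(1/\rho).
\]
By comparison, $v\le\theta e^{\mu^2t}\Phi(\mu|x|)/\Phi(\mu L)$ for every $\mu>0$. The choice $\mu=1-\tau/\max(t,\ell/2)$ gives
\begin{equation}\label{crude}
\ln V\le-\frac{\tau^2}{\max(t,\ell/2)}+2|x|+C\ln\ell,\qquad0\le t\le2\ell.
\end{equation}
For a sharper estimate, write
\[
v=\frac{\theta\,|\mathbb S^{N-1}|}{(4\pi t)^{N/2}}\int_L^\infty\varrho^{N-1}e^{-(\varrho^2+|x|^2)/(4t)}\,\Phi\Big(\frac{\varrho|x|}{2t}\Big)d\varrho.
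\]
Let $y$ and $X$ be bounded, and $|x|\ge1$. The logarithmic derivative of the integrand is at most $-\frac12$, and equals $-1+o(1)$ for $\varrho\le L+\sqrt\ell$. So the integral is equivalent to the value of the integrand at $\varrho=L$. Using $\ell-t-\ell^2/(4t)=-\tau^2/t$, we find
\begin{equation}\label{sharp}
\begin{split}
\ln V={}&|x|-\frac{N-1}2\ln|x|-\frac{2\tau^2}\ell-(L-\ell)+\Big(\frac N2-1\Big)\ln\ell-\frac12\ln2\pi\\
&+O\big(|y|^3+|y||X|+|x|^{-1}\big)+o(1).
\end{split}
\end{equation}
Differentiating under the integral sign gives, in the same range,
\begin{equation}\label{deriv}
V_t/V=o(1),\qquad\partial_{|x|}V/V=1+O(1/|x|)+o(1).
\end{equation}

We also use a standard change of variables for a ball of varying radius $\rho(t)$; see for instance \cite{All}. With $p=\rho^{-N/2}e^{-\dot\rho|x|^2/(4\rho)}$,
\begin{equation}\label{ball}
(\partial_t-\Delta)\big[p\,H(t,x/\rho)\big]=p\Big[H_t-\rho^{-2}\Delta H-\frac{\rho\ddot\rho}4\,\frac{|x|^2}{\rho^2}H\Big].
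\end{equation}

\begin{lem}\label{lem:Z}
In the variables $(y,X)$, $z_+$ converges locally uniformly in $\{y<0\}$ to a function $Z$ that depends only on $N$. It is positive in $\Omega=\{y<0,\ |X|<2y^2\}$ and zero elsewhere. There is $a_N>0$ such that, as $y\to0^-$ and uniformly in $|X|<2y^2$,
\[
Z(y,X)\sim a_N(2y^2)^{-N/2}e^{-j^2/(12|y|^3)}\varphi\big(X/(2y^2)\big).
\]
\end{lem}

\begin{proof}
By \eqref{sharp}, $\ell^{-1/3}\ln V\to|X|-2y^2$ locally uniformly. By \eqref{z}, $z_y-\Delta_Xz\to0$ and $z_-\to0$ locally uniformly in $\Omega$. Furthermore $z_+\le1+o(1)$, and $z_+$ is a subsolution of $\partial_y-\Delta_X-o(1)$. For each $\eta>0$, it vanishes on $\{|X|\ge2y^2+\eta\}$ for large $\ell$, locally uniformly in $y$. We use interior estimates, together with the usual barriers along the smooth surfaces $|X|=2y^2+\eta$. They show that subsequences of $z_+$ converge locally uniformly in $\{y<0\}$. Each limit $Z$ is continuous, takes values in $[0,1]$, solves the heat equation in $\Omega$ and vanishes outside.

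The function $\underline z=e^{-\omega t}(1-e^{y+K}\Phi(|X|))$ solves $\underline z_t=\Delta\underline z-\omega\underline z$. We compare it with $z$ in $\{t\ge0,\ y\le-K,\ |X|\le y^2/2\}$, for a large fixed $K$. At $t=0$, $\underline z\le1=z$. On the lateral boundary, $\underline z\le-1\le-V\le z$ by \eqref{crude}. Hence $Z\ge1-e^{y+K}\Phi(|X|)$ in this set, and $Z>0$ in $\Omega$ by the strong maximum principle.

If $Z_1,Z_2$ are two limits, then $|Z_1-Z_2|\le1$ is a subsolution of the heat equation in $\{y<0\}$. For very negative $y$ it is at most $e^{K-|y|/2}$ on $\{|X|\le|y|/2\}$. Comparing from such a time and letting $y\to-\infty$ gives $Z_1=Z_2$.

Finally, apply \eqref{ball} with radius $2y^2$, and use the time $\sigma=1/(12|y|^3)$. The function $\hat H=e^{j^2\sigma}H$ vanishes on $\partial B_1$ and solves
\[
\hat H_\sigma=\Delta\hat H+j^2\hat H+\frac{|\cdot|^2}{18\sigma^2}\hat H\quad\text{in }B_1.
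\]
For $\sigma\ge\sigma_0$ it lies between $H_0$ and $e^{1/(18\sigma_0)}H_0$, where $H_0$ solves this problem without the last term and equals $\hat H$ at $\sigma_0$. By eigenfunction expansion and Hopf's lemma, $H_0/\varphi$ converges uniformly to a positive constant. As $\sigma_0$ is arbitrary, so does $\hat H/\varphi$. The Gaussian factor in $p$ tends to $1$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:ign}}

Let $\alpha,\beta$ be as in \eqref{scales}, let $h=1/\alpha$, and define
\[
\mathcal L(b)=\ell+\kappa\alpha+\frac32\ln\alpha+\Big(\frac N3-1\Big)\ln\ell+\ln\frac2{\sqrt{2\pi}\,a_N|\varphi'(1)|}+\kappa_1(b).
\]
Then $\mathcal L(b_*)$ is the bracket in \eqref{ign}, for a constant $C_N$ depending only on $N$. Since $\kappa_1$ is continuous, it suffices to prove the following claim.

\medskip\noindent\emph{There is $C_1$ such that, for every small $\gamma>0$ and all large $\ell$, the radius $L=\mathcal L(b)-C_1\gamma$ leads to extinction if $b<b_*$, and the radius $L=\mathcal L(b)+C_1\gamma$ leads to propagation if $b>b_*$.}
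\medskip

Upper signs will refer to the first case and lower signs to the second. Given $b$ and $\gamma$, we choose $\eta$ small, then $\eta'$ small, then $\ell$ large. We work on the interval $[t_0,t_2]$ that corresponds to $-\eta\le y\le\eta$.

\medskip\emph{Step 1: the radius.} Take $R$ and $s_1$ from Lemma \ref{lem:ode}, with $\rho_1=\eta^{-2}$. Put $\rho_0=\alpha R(\tau/\beta)$ for $\tau\le\beta s_1$, and note that $\beta s_1=o(\ell^{2/3})$. If $b>b_*$, keep $\rho_0$ constant afterwards. If $b<b_*$, let $\dot\rho_0$ return linearly to $0$ during one unit of time, and then keep $\rho_0$ constant. Let $\chi\ge0$ be smooth, with $\chi(-\eta)=1$ and $\chi=0$ on $[-\eta/2,\eta]$. Define the $C^{1,1}$ function
\[
\rho=\rho_0\pm\eta'\ell^{1/3}\chi(y).
\]
Since $R\sim s^2/2$ at $-\infty$, we have $\rho(t_0)=\ell^{1/3}(2\eta^2\pm\eta'+o(1))$. We claim that
\begin{equation}\label{rho}
\tfrac12\eta^{-2}\le\rho\le3\eta^2\ell^{1/3},\qquad\sup\rho|\dot\rho|+\int_{t_0}^{t_2}\rho|\ddot\rho|\,dt\le C\eta^2.
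\end{equation}
If $b>b_*$, then $R\ge R(s_1)=s_1^{-1/2}$, so the lower bound on $\rho$ improves to
\begin{equation}\label{rhobig}
\rho\ge\ell^{1/5}/(C\sqrt{\ln\ell}).
\end{equation}
The bounds on $\rho$ itself are clear. For the derivatives, note that $\rho_0\dot\rho_0=j^2hRR'$ and $\rho_0\ddot\rho_0\,dt=j^2hRR''\,ds$ for $s\le s_1$.
\begin{itemize}
\item For $s\le0$ we have $R\le C(1+s^2)$, $|R'|\le C(1+|s|)$, $|R''|\le C$ and $h|s|^3\le C\eta^3$.
\item For $0\le s\le s_1$, $R$ decreases, $|R'|\le R^{-2}$ and $|R''|\le1+3|R'|R^{-3}$. This interval contributes at most $Chs_1+Ch/R(s_1)\le C\eta^2$.
\item The unit time interval contributes $O(\eta^2)$. The term $\chi$ contributes an amount that tends to $0$ with $\eta'$.
\end{itemize}
This proves \eqref{rho}. Next, set
\[
M(t)=\frac{j^2}{12\eta^3}+j^2\int_{t_0}^t\rho^{-2},\qquad J(t)=\rho+\frac32\ln\frac\rho\alpha-\frac{2\tau^2}\ell+M(t)-\kappa\alpha-\kappa_1(b).
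\]
We claim that
\begin{equation}\label{J}
\pm J\ge-\gamma\ \text{ on }[t_0,t_2],\qquad J(t_2)\to+\infty\ \text{ if }b<b_*.
\end{equation}
The integral of $\alpha R^{-2}$ over the values of $s$ that precede $t_0$ is $j^2/(12\eta^3)+o(1)$. So if $\rho$ is replaced by $\rho_0$, Lemma \ref{lem:ode}(i) gives $J=o(1)$ for $\tau\le\beta s_1$. The term $\chi$ moves $\rho+\frac32\ln\rho$ in the favorable direction, and changes $M$ by an amount that tends to $0$ with $\eta'$. The unit time interval changes $J$ by $O(\eta^4)$. Once $\rho$ is constant, $\dot J=j^2/\rho^2-4\tau/\ell$. This is nonpositive if $b>b_*$, because $R(s_1)^{-2}=s_1$. It is at least $j^2\eta^4-o(1)$ if $b<b_*$. This proves \eqref{J}.

\medskip\emph{Step 2: the barriers.} Define $z^\pm$ by
\[
z^\pm=(1\pm\gamma)\,a_N\ell^{N/6}\exp\Big(-M(t)\pm\int_{t_0}^t\big(\tfrac14\rho|\ddot\rho|+\omega\big)\Big)\rho^{-N/2}e^{-\dot\rho|x|^2/(4\rho)}\varphi(x/\rho)\quad\text{for }|x|\le\rho,
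\]
\[
z^\pm=(1\mp\gamma)\Big[-V(t,x)+V(t,\rho)e^{-(1\mp\gamma)(|x|-\rho)}\Big]\quad\text{for }|x|\ge\rho.
\]
These functions are continuous, positive inside $B_\rho$ and negative outside. Inside, \eqref{ball} gives $\pm(\partial_t-\Delta)z^\pm\ge\omega z^\pm$. Outside, the operator $\partial_t-\Delta+1$ annihilates $V$. By \eqref{deriv} and \eqref{rho}, it multiplies the second term by $1-(1\mp\gamma)^2+O(\eta^2)+o(1)$, which has the sign $\pm$.

It remains to compare the slopes at $|x|=\rho$. Their absolute values are
\[
\sigma_{out}=2V(t,\rho)e^{O(\gamma)},\qquad\sigma_{in}=a_N|\varphi'(1)|\,\ell^{N/6}\rho^{-N/2-1}e^{-M+O(\gamma)}.
\]
By \eqref{sharp} and \eqref{rho},
\begin{equation}\label{slopes}
\ln(\sigma_{out}/\sigma_{in})=J+\mathcal L(b)-L+O(\gamma).
\end{equation}
By \eqref{J}, this has the sign $\pm$ if $C_1$ is large enough, independently of $\gamma$. So the corner of $z^+$ is concave and that of $z^-$ is convex. Thus $z^+$ is a supersolution of $z_t=\Delta z+z_-+\omega z_+$, and $z^-$ is a subsolution of $z_t=\Delta z+z_--\omega z_+$.

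\medskip\emph{Step 3: ordering at time $t_0$.} First let $b<b_*$. On $\{|X|\le2\eta^2+\eta'/2\}$, $z^+$ exceeds $Z(-\eta,\cdot)$ by a positive amount independent of $\ell$. This follows from the asymptotics in Lemma \ref{lem:Z}, the factor $1+\gamma$, and the fact that $\varphi$ decreases in $B_1$. So $z\le z^+$ there. Outside this ball $V\to\infty$ uniformly, and \eqref{z} gives $z\le-(1-\gamma)V\le z^+$.

Now let $b>b_*$. Similarly, $z^-$ lies below $Z(-\eta,\cdot)$ by a positive amount on $\{|X|\le2\eta^2-\eta'/2\}$, so $z^-\le z$ there. Outside this ball $|x|-\rho\to\infty$, and $z^-\le-(1+\gamma)(1-o(1))V\le-V\le z$.

By comparison, $z\le z^+$ on $[t_0,t_2]$ in the first case, and $z\ge z^-$ in the second.

\medskip\emph{Step 4: extinction.} Let $b<b_*$. At time $t_2$, $\rho$ is bounded independently of $\ell$. We have $z\le C\rho\sigma_{in}$ everywhere, and $z\le-\frac14V(t_2,\rho)$ for $|x|\ge\rho+1$. As in \eqref{z}, it follows that
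\[
z(t_2+1,0)\le C\rho\sigma_{in}e^\omega-c_\eta V(t_2,\rho),
\]
with $c_\eta>0$ independent of $\ell$. By \eqref{J} and \eqref{slopes}, $V(t_2,\rho)/\sigma_{in}\to\infty$. So the right-hand side is negative, and (E) applies.

\medskip\emph{Step 5: propagation.} Let $b>b_*$. By \eqref{rhobig}, $M(t_2)=O(\ell^{4/15}\ln\ell)$. Therefore $z(t_2,\cdot)\ge\exp(-\ell^{3/10})$ in $B_{2\rho_2}$, where $\rho_2=\ell^{2/11}$. On $[t_2,3\ell/4]\times B_{\rho_2+1}$, consider the solution
\[
\underline z=\exp\big(-\ell^{3/10}-(j^2\rho_2^{-2}+\omega)(t-t_2)\big)\,\varphi(x/\rho_2)
\]
of $\underline z_t=\Delta\underline z-\omega\underline z$. On the lateral boundary it is negative, with $\ln|\underline z|\ge-2\ell^{3/10}-C\tau\ell^{-4/11}$. There \eqref{crude} gives $\ln V\le-\eta\tau\ell^{-1/3}+C\ell^{2/11}$. Since $\tau\ge\eta\ell^{2/3}$, we get $\underline z\le-V\le z$ on this boundary, and so $z\ge\underline z$ throughout.

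It follows that $w(3\ell/4,\cdot)\ge e^{-\ell/4-o(\ell)}$ on any fixed ball. On any fixed ball, \eqref{crude} also gives
\[
\ln v\le-\frac\ell4+\Big(t-\frac{3\ell}4\Big)-\frac\ell{12}+O(\ln\ell)\quad\text{for }\frac{3\ell}4\le t\le\frac{5\ell}4.
\]
So the hypotheses of Lemma \ref{lem:crit} hold from time $3\ell/4$ with $a=9/10$, and propagation occurs. This proves the claim and the theorem.\qed

\end{document}
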